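\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{defin}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\ve}{\varepsilon}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}
\title{Necessary and sufficient conditions for Harris recurrence of degenerate
diffusions with time periodic Lipschitz coefficients.\\
Application to a stochastic Hodgkin-Huxley model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

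\begin{abstract}
We characterize Harris recurrence of stochastic differential equations whose
coefficients are periodic and measurable in time and locally Lipschitz in space.
It holds if and only if some compact set is recurrent and, from one accessible
point, one transition probability is not singular with respect to Lebesgue
measure. No bracket condition and no continuity of densities is assumed. The
equivalence fails for H\"older coefficients. If the diffusion coefficient has
locally Lipschitz derivatives, the condition on the accessible point becomes
deterministic: the reachable sets of the control system have a ball in common.
The main tool is a converse to the Bouleau-Hirsch criterion on the set of maximal
rank. We apply the results to stochastic Hodgkin-Huxley neurons receiving an
arbitrary bounded periodic signal.
\end{abstract}

\section{Introduction}

Let $X$ be a solution in $\R^d$ of
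\begin{equation}\label{sde}
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t ,
\end{equation}
where the coefficients are $T$-periodic in time and the Brownian motion $W$ has
dimension $m$, possibly much smaller than $d$. We ask exactly when the skeleton
chain $(X_{nT})_n$ and the process $\overline X_t=(t \bmod T,X_t)$ are Harris
recurrent.

H\"opfner, L\"ocherbach and Thieullen \cite[Theorem 1]{HLT} proved positive Harris
recurrence for $C^\infty$ coefficients and time independent $\sigma$. They assume
boundary conditions on the state space, a Lyapunov function, and a point which is
the limit of control paths from every starting point and satisfies the weak
H\"ormander condition at all times. Holbach \cite{Hol} restated the criterion in
terms of an attainable point and jointly lower semicontinuous local densities.

For smooth coefficients it is known that brackets can be replaced by a control at
which the end point map is a submersion, or by solid controllability. See Ben
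Arous and L\'eandre \cite{BL}, Shirikyan \cite{Shi}, and recently Cheng
\cite{Che}, who treats switching diffusions with drift of class $C^{d+3}$.
Kliemann \cite{Kli} classified hypoelliptic diffusions by their control sets. For
recursions with finite dimensional noise, rank conditions are used in
\cite[Chapter 7]{MT} and, in the Lipschitz case, by Gissler, Durmus and Auger
\cite{GDA}. In all these results nondegeneracy is a hypothesis.

Our first result (Theorem \ref{th1}) is a necessary and sufficient condition,
valid under It\^o's conditions for existence and uniqueness. The second (Theorem
\ref{th2}) expresses it through exact controllability. The difficulty is that
degeneracy must be shown to produce singular laws, while neither Sard's theorem
nor the constant rank theorem is available for Lipschitz maps. Propositions
\ref{top} and \ref{GS} replace them, on Wiener space and for control systems
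respectively. Theorem \ref{th3} is the application to Hodgkin-Huxley neurons.

Section \ref{s2} states the assumptions and results. Section \ref{s3} contains the
tools. The general results are proved in Section \ref{s4} and the application in
Section \ref{s5}. The appendix proves a support theorem for flows at the
regularity we need.

\section{Outline of results}\label{s2}

\subsection{The setting and the assumptions}

The following example shows that a criterion based on brackets cannot be
necessary, even for smooth coefficients.

\begin{ex}\label{ex1}
Let $f_1,f_2\in C_c^\infty(\R)$ be nonzero with disjoint supports, and consider
in $\R^3$
\[
d\xi_t=-\xi_t\,dt+dW_t,\qquad d\psi^i_t=(f_i(\xi_t)-\psi^i_t)\,dt,\quad i=1,2 .
\]
Near any given point some $f_i$ vanishes identically. There the noise field and
all its iterated brackets with the drift and the noise field have zero
$\psi^i$-component. So the weak H\"ormander condition holds nowhere. We shall see
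that the process is positive Harris recurrent.
\end{ex}

We write $|A|$ for the Lebesgue measure of a set $A$. The words \emph{null} and
\emph{singular} refer to this measure.

\begin{ass}\label{a1}
a) $U\subset\R^d$ is open, and $b,\sigma$ are Borel functions on $\R\times U$,
$T$-periodic in time. For each compact $C\subset U$ they are bounded on
$\R\times C$ and Lipschitz in $x\in C$, uniformly in time.

b) The state space $E\subset U$ is a Borel set with $|E|>0$. Started at any time
from any point of $E$, the solution almost surely has infinite life time and stays
in $E$.
\end{ass}

Let $X^x$ be the solution with $X^x_0=x$, realized on Wiener space
$(\Omega,(\cF_t),\PP)$. Let $P_{s,t}$ be the transition kernels and $P=P_{0,T}$.
The skeleton chain is \emph{Harris recurrent} if there is a nonzero
$\sigma$-finite measure such that each set charged by it is almost surely visited
infinitely often, from every starting point in $E$. The chain then has a
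$\sigma$-finite invariant measure $\mu$, unique up to a factor, and $\mu$ has the
same property \cite{MT}. Recurrence is \emph{positive} if $\mu$ is finite, and we
then take $\mu(E)=1$. For $\overline X$, infinitely many visits are replaced by
infinite occupation time \cite{ADR}.

We use two stability conditions.
\begin{itemize}
\item[(R)] Some compact $K\subset E$ is almost surely visited by the skeleton
chain, from every starting point in $E$.
\item[(P)] For some $x\in E$ and some compact $C\subset E$,
$\ \limsup_n\frac1n\sum_{j=1}^nP^j(x,C)>0$.
\end{itemize}
Both follow from the Lyapunov condition of \cite{HLT}:
\begin{itemize}
\item[(L)] There are a Borel function $V:E\to[1,\infty)$, a compact $K\subset E$
and $\ve>0$ such that $PV$ is bounded on $K$ and $PV\le V-\ve$ on $E\setminus K$.
\end{itemize}
Indeed, under (L) the mean entrance time of $K$ is at most $V(x)/\ve$. Also
$PV\le V-\ve+c1_K$ for some $c$, whence $n\ve\le V(x)+c\sum_{j<n}P^j(x,K)$.

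\begin{defin}
A point $x^*\in E$ is \emph{accessible} if for every $x\in E$ and every
neighborhood $O$ of $x^*$ there is $n\ge1$ with $P^n(x,O)>0$.
\end{defin}

The next assumption is needed only for statements about controls. It makes the
Stratonovich drift
$\widetilde b=b-\frac12\sum_{j=1}^m(\partial_x\sigma_j)\sigma_j$ locally Lipschitz
in $x$. Here $\sigma_j$ is the $j$th column of $\sigma$.

\begin{ass}\label{a2}
$\sigma$ is $C^1$ on $\R\times U$ with locally Lipschitz derivatives, and $E$ is
relatively closed in $U$.
\end{ass}

Let $H$ be the Cameron-Martin space. For $e=(e_1,\dots,e_r)\in H^r$ and $u\in\R^r$
put $u\cdot e=\sum_iu_ie_i$. For $h\in H$, the control path $\varphi^{x,h}$ is the
maximal solution in $U$ of
\[
\dot\varphi=\widetilde b(t,\varphi)+\sigma(t,\varphi)\dot h,\qquad \varphi(0)=x .
\]

\begin{defin}
The \emph{reachable set} $\cA(x)$ is the set of all values $\varphi^{x,h}(nT)$,
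$n\ge1$, $h\in H$, which are defined. A control $h$ is \emph{regular from} $x$ if,
for some $n\ge1$ and $e\in H^d$, the map $u\mapsto\varphi^{x,h+u\cdot e}(nT)$ is
defined near $0$ and has an invertible derivative at $0$.
\end{defin}

\subsection{Main results}\label{s22}

\begin{theo}\label{th1}
Under Assumption \ref{a1} the following are equivalent.
\begin{itemize}
\item[(i)] The skeleton chain is Harris recurrent.
\item[(ii)] The process $\overline X$ is Harris recurrent.
\item[(iii)] {\rm(R)} holds, and there are an accessible point $x^*$ and $n\ge1$
such that $P^n(x^*,\cdot)$ is not singular.
\item[(iv)] {\rm(R)} holds, and there are an accessible point $x^*$ and $n\ge1$
such that the Malliavin matrix of $X^{x^*}_{nT}$ is invertible with positive
probability.
\end{itemize}
In this case every accessible point can serve in {\rm(iii)} and {\rm(iv)}, $\mu$
is absolutely continuous, and compact subsets of $E$ are petite. Recurrence of the
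chain, and of $\overline X$, is positive if and only if {\rm(P)} holds.
\end{theo}

The Malliavin matrix is defined by localization in Section \ref{s31}. Below,
$\|\cdot\|$ denotes the total variation norm.

\begin{cor}\label{c1}
Grant Assumption \ref{a1}, {\rm(i)} and {\rm(P)}, and let $x^*$ be accessible.

a) We have $\|P_{0,t}(x,\cdot)-\mu P_{0,t}\|\to0$ as $t\to\infty$ for all $x\in E$
if and only if
\begin{equation}\label{gcd}
\gcd\{n\ge1:P^n(x^*,O)>0\}=1\quad\text{for every neighborhood $O$ of $x^*$.}
\end{equation}

b) Suppose \eqref{gcd} holds and $PV\le\gamma V+c$, where $\gamma<1$ and
$V:E\to[1,\infty)$ has compact sublevel sets. Then
$\|P_{0,t}(x,\cdot)-\mu P_{0,t}\|\le CV(x)e^{-\kappa t}$ for some $C,\kappa>0$.
\end{cor}

\begin{theo}\label{th2}
Under Assumptions \ref{a1} and \ref{a2}, conditions {\rm(i)--(iv)} are also
equivalent to each of the following.
\begin{itemize}
\item[(v)] {\rm(R)} holds, and $\bigcap_{x\in E}\cA(x)$ has an interior point.
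\item[(vi)] {\rm(R)} holds, and there is a regular control from some point
$x^*\in E\cap\bigcap_{x\in E}\overline{\cA(x)}$.
\end{itemize}
\end{theo}

Thus, for an equation satisfying (L) and Assumptions \ref{a1} and \ref{a2},
positive Harris recurrence holds exactly when each point of some fixed ball can be
reached from every starting point.

\begin{rem}
Theorem \ref{th1} contains \cite[Theorem 1]{HLT}. The hypotheses made there include
Assumption \ref{a1} and (L). By \cite[Corollary 2 and Lemma 3]{HLT}, they imply
(iii) and \eqref{gcd}. Theorem \ref{th1} also shows that in the criterion of
\cite{Hol} the semicontinuity of densities can be dropped, and that an absolutely
continuous component is needed for only one starting point and one time.
\end{rem}

\begin{rem}
The Lipschitz condition cannot be weakened to a H\"older condition of any order
$\alpha<1$. The equation $dX_t=-\operatorname{sgn}(X_t)|X_t|^\alpha dt$ on $\R$ has
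unique forward solutions, and they reach $0$ in finite time. It satisfies (i) with
$\mu=\delta_0$, but neither (iii) nor (v).
\end{rem}

\noindent\textbf{Example \ref{ex1} continued.} Condition (L) holds with
$V(x)=1+|x|^2$. A control can prescribe the path $\xi$ freely. Moving it to $0$ and
keeping it there drives the system towards $x^*=(0,f_1(0),f_2(0))$. Now start from
$x^*$ and let $\xi$ pass through points where $f_1'\neq0$ and where $f_2'\ne0$. A
variation $\delta\xi$ changes the end point at time $T$ by $\delta\xi_T$ and
$\int_0^Te^{s-T}f_i'(\xi_s)\,\delta\xi_s\,ds$, $i=1,2$. These three functionals are
linearly independent, so (vi) holds.

\subsection{Application: Hodgkin-Huxley neurons with a measurable signal}\label{s23}

The model of \cite{HLT} has a voltage $v$, gating variables $y=(y_1,y_2,y_3)$ and a
dendritic input $\xi$:
\begin{equation}\label{HH}
\left\{\begin{aligned}
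dv_t&=d\xi_t-F(v_t,y_t)\,dt,\\
dy_{j,t}&=\lambda_j(v_t)\,\big(y_j^\infty(v_t)-y_{j,t}\big)\,dt,\qquad j=1,2,3,\\
d\xi_t&=(S(t)-\xi_t)\,dt+q(\xi_t)\,dW_t,
\end{aligned}\right.
\end{equation}
where
\[
F(v,y)=36y_1^4(v+12)+120y_2^3y_3(v-120)+0.3(v-10.6).
\]
In the Ornstein-Uhlenbeck (OU) case $q=1$ and $I=\R$. In the Cox-Ingersoll-Ross
(CIR) case $q(\xi)=\sqrt\xi$ and $I=(0,\infty)$, and the constant $a$ of \cite{HLT}
is included in $S$. We take $U=\R^4\times I$ and $E=\R\times[0,1]^3\times I$.

We assume that $\lambda_j:\R\to(0,\infty)$ and $y_j^\infty:\R\to(0,1)$ are real
analytic, that the $\lambda_j$ are three different functions, and that no
$y_j^\infty$ is constant. The classical rates, listed in \cite[Section 1]{Hol},
qualify: as $v\to+\infty$ they satisfy $\lambda_1\sim v/100$, $\lambda_2\sim v/10$,
$\lambda_3\to1$ and $y^\infty\to(1,1,0)$.

\begin{theo}\label{th3}
Let $S$ be bounded, Borel and $T$-periodic, with $S\ge\frac12$ in the CIR case.
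Then the skeleton chain of \eqref{HH} and the process $\overline X$ are positive
Harris recurrent, $\mu$ has a density, and for some $C,\kappa>0$
\[
\|P_{0,t}(x,\cdot)-\mu P_{0,t}\|\le CV(x)e^{-\kappa t}.
\]
Here $V=1+v^2+\xi^2$ in the OU case and $V=1+v^2+\xi^2+\xi^{-1/2}$ in the CIR case.
\end{theo}

In \cite{HLT} the signal is analytic, and $\inf S>\frac12$ in the CIR case. Holbach
\cite{Hol} observed that convergence is then exponential. Theorem \ref{th3} adds
discontinuous signals, such as pulse trains, and the critical value $\frac12$. Its
proof uses neither stability of the resting state nor any numerical computation.

\section{Malliavin rank. Control systems}\label{s3}

Assumption \ref{a1} is in force from now on, except in Proposition \ref{top} and
Proposition \ref{supp}, which are general statements.

\subsection{Localization}\label{s31}

Choose bounded open sets $U_k\uparrow U$ with $\overline U_k\subset U_{k+1}$.
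Multiply $b$ and $\sigma$ by a function in $C_c^\infty(U)$ equal to $1$ on
$U_{k+1}$. This gives bounded coefficients $b^{(k)},\sigma^{(k)}$, globally
Lipschitz in $x$, and solutions $X^{k,x}$. Put
\[
G^{k,x}_n=\min_{t\le nT}\operatorname{dist}(X^{k,x}_t,U_k^c).
\]
On $\{G_n^{k,x}>0\}$ we have $X^{k,x}=X^x$ up to time $nT$. For $x\in E$ these
events increase with $k$ to an event of probability one.

Let $D$ be the Malliavin derivative and $\DD^{1,\infty}=\bigcap_p\DD^{1,p}$. We use
four known facts.
\begin{itemize}
\item[(F1)] \cite[Theorem 2.2.1, Section 2.3.1]{Nua} We have
$X^{k,x}_t\in\DD^{1,\infty}$ and
$D_sX^{k,x}_t=M_tM_s^{-1}\sigma^{(k)}(s,X_s^{k,x})$ for $s\le t$. The invertible
matrices $M_t$ solve a linear equation with bounded adapted coefficients. All
moments of $\sup_{t\le nT}|DX_t^{k,x}|$ are bounded uniformly in $x$. Taking limits
of minima over finitely many times, we also get $G^{k,x}_n\in\DD^{1,\infty}$.
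\item[(F2)] (Bouleau-Hirsch, \cite[Theorem 2.1.2]{Nua}) A vector in
$\DD^{1,\infty}$ whose Malliavin matrix is almost surely invertible has an
absolutely continuous law.
\item[(F3)] If $F\in\DD^{1,\infty}$ and $e\in H^r$, then for almost all $\omega$
the map $u\mapsto F(\omega+u\cdot e)$ lies in every $W^{1,p}_{\rm loc}$, with
partial derivatives $\langle DF,e_i\rangle(\omega+u\cdot e)$. Likewise, freezing
part of the noise almost surely leaves a functional in $\DD^{1,\infty}$, whose
derivative is the corresponding part of $DF$. Both statements follow by cylindrical
approximation.
\item[(F4)] \cite{EG,MM} A continuous $f\in W^{1,p}_{\rm loc}(\R^r,\R^r)$ with
$p>r$ is differentiable almost everywhere, and $|f(A)|\le\int_A|\det f'|$ for Borel
sets $A$.
\end{itemize}
For $x\in E$ let $\rho^x_n$ be the rank of $DX^{k,x}_{nT}:H\to\R^d$ on
$\{G^{k,x}_n>0\}$. Since $D$ is local, this does not depend on $k$. Invertibility
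of the Malliavin matrix of $X^x_{nT}$ means $\rho^x_n=d$.

\begin{lem}\label{basic}
Let $x\in E$.

a) Almost surely, $\rho^x_n$ is nondecreasing in $n$.

b) If $\PP(\rho^y_n\ge r)\ge c$ for all $y\in B\cap E$, where $B$ is a Borel set,
then $\PP(\rho^x_{j+n}\ge r\mid\cF_{jT})\ge c$ on $\{X^x_{jT}\in B\}$.

c) If $N$ is null, then $P^n(y,N)=0$ for Lebesgue almost all $y\in E$.

d) For open $O$, the map $y\mapsto P^n(y,O)$ is lower semicontinuous on $E$.
\end{lem}

\begin{proof}
a) By (F1), on directions $h$ with $\dot h$ supported in $[0,t]$ we have
$DX^{k,x}_{t'}=M_{t'}M_t^{-1}DX_t^{k,x}$ for $t'\ge t$.

b) Freeze the noise up to time $jT$. By periodicity, $X^{k,x}_{(j+n)T}$ is then
$X^{k,y}_{nT}$ driven by the shifted noise, with $y=X^{k,x}_{jT}$. By (F3) the
derivative of the latter is a restriction of $DX^{k,x}_{(j+n)T}$. Let
$k\to\infty$.

c) Prolong the $k$th equation to the time interval $[-1,0]$, where it is an
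independent $d$-dimensional Brownian motion started at $0$. By (F1) the derivative
at time $nT$ has rank $d$. By (F2), $\PP(X^{k,y}_{nT}\in N)=0$ for almost all $y$.
Let $k\to\infty$.

d) We have $P^n(y,O)=\sup_k\PP(X^{k,y}_{nT}\in O,\ G_n^{k,y}>0)$, and the path
$X^{k,y}$ depends continuously on $y$. Apply Fatou's lemma.
\end{proof}

\subsection{A converse to the Bouleau-Hirsch criterion}

For vectors in a finite sum of Wiener chaoses, a degenerate Malliavin matrix forces
a singular law, for algebraic reasons \cite{NNP}. The next result assumes only one
derivative. Step 2 of its proof is a Gaussian version of the estimate for slices of
currents in \cite{AK}. Step 3 uses the rotation argument of Maurey and Pisier
\cite{Pis}.

\begin{prop}\label{top}
Let $F^1,\dots,F^d,G\in\DD^{1,\infty}$ and $0\le r<d$. Suppose that $\rk DF\le r$
almost surely on $\{G>0\}$. Let $N$ be a null set carrying the singular part of the
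law of $F$. Then $F\in N$ almost surely on $\{G>0,\ \rk DF=r\}$.
\end{prop}

\begin{proof}
1) An orthonormal basis of $H$ identifies Wiener space with $\R^{\mathbb N}$ under
the standard Gaussian product measure. Write $\partial_l$ for the partial
derivatives. The matrix $(\partial_lF^i)$ has countably many minors of order $r$.
So, after relabelling, it is enough to show that $F\in N$ almost surely on
$\{G>0,J\ne0\}$, where $J=\det(\partial_lF^i)_{i,l\le r}$.

Split the coordinates as $(u,w)$ with $u\in\R^r$. From now on $\EE$ does not
integrate over $u$. If $r=0$, put $J=1$ and omit all integrals in $u$. Fix
$\chi\in C_c^\infty(\R^r)$ and put $\theta=\chi(u)G^+$. For almost all $w$,
\[
\nu_w(A)=\int 1_A(F(u,w))\,(\theta J)(u,w)\,du
\]
defines a finite signed measure on $\R^d$. By (F3) and Sobolev embedding,
$F(\cdot,w)$ has a version which is locally H\"older of every order below $1$. Its
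range $S_w$ has Hausdorff dimension at most $r<d$. Hence $\nu_w$ is carried by the
null set $S_w$.

2) For $l>r$ and a functional $\Psi$, let $\Delta_l(\Psi)$ be the Jacobian
determinant of $(\Psi,F^1,\dots,F^r)$ with respect to the coordinates
$(l,1,\dots,r)$. The Cauchy-Binet formula and Hadamard's inequality give
\begin{equation}\label{had}
\Big(\sum_{l>r}\Delta_l(\Psi)^2\Big)^{1/2}\le|D\Psi|\prod_{i\le r}|DF^i| .
\end{equation}
Let $F$ and $\Psi_0$ be smooth and cylindrical, and let $\Psi=\chi\Psi_0$. Expand
$\Delta_l(\Psi)$ along the row of $\Psi$. The cofactors form a divergence free
field, so $\Delta_l(\Psi)$ is $\partial_l(\Psi J)$ plus a divergence in $u$.
Therefore
\[
\partial_l\int\Psi J\,du=\int\Delta_l(\Psi)\,du .
\]
By multilinearity, \eqref{had} and H\"older's inequality, this extends to
$F,\Psi_0\in\DD^{1,\infty}$, and $\int\Psi J\,du$ belongs to $\DD^{1,2}$ as a
function of $w$.

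Take $\Psi=\theta\phi(F)$ with $\phi\in C_b^1(\R^d)$. Where $\theta\ne0$, the $r+1$
vectors $D\phi(F),DF^1,\dots,DF^r$ lie in a space of dimension at most $r$. So
$\theta\Delta_l(\phi(F))=0$, and
\begin{equation}\label{slice}
\partial_l\,\nu_w(\phi)=\int\phi(F)\,\Delta_l(\theta)\,du .
\end{equation}
No derivative of $\phi$ appears. Since $D$ is closed, \eqref{slice} extends to
bounded Borel $\phi$ by bounded approximation almost everywhere for the law of $F$.

3) Let $w'$ be an independent copy of $w$. Put $\vartheta_l=1/n$ for $l\le n$ and
$\vartheta_l=\pi/2$ for $l>n$, and define
\[
w^{(n)}_l=w_l\cos\vartheta_l+w'_l\sin\vartheta_l .
\]
For $g\in\DD^{1,2}$ we claim that
\begin{equation}\label{rot}
\EE|g(w)-g(w^{(n)})|\le\EE\Big(\sum_l\vartheta_l^2(\partial_lg)^2\Big)^{1/2}.
\end{equation}
It suffices to treat smooth cylindrical $g$. Differentiate $g$ along the path
$w_l(s)=w_l\cos s\vartheta_l+w'_l\sin s\vartheta_l$, $0\le s\le1$. For each $s$,
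the sequences $w(s)$ and $(\dot w_l(s)/\vartheta_l)_l$ are independent and standard
Gaussian. Conditioning on $w(s)$ gives \eqref{rot}.

Apply \eqref{rot} to $g=\nu_w(A)$ and sum over all dyadic cubes $A$ of one
generation. Use \eqref{slice} and Minkowski's inequality, then let the mesh tend to
$0$. We obtain
\begin{equation}\label{tv}
\EE\|\nu_w-\nu_{w^{(n)}}\|\le
\EE\int\Big(\sum_{l>r}\vartheta_l^2\Delta_l(\theta)^2\Big)^{1/2}du .
\end{equation}
By \eqref{had} and dominated convergence, the right side tends to $0$ as
$n\to\infty$.

4) Fix $w$ as in step 1 and let $A=S_w\setminus N$. This null set is disjoint from
$N$, so $\PP(F\in A)=0$. Hence $|\nu_{\widetilde w}|(A)=0$ for almost all
$\widetilde w$. Given $w$, the law of $w^{(n)}$ is equivalent to the standard
Gaussian product measure. Thus, almost surely,
\[
|\nu_w|(N^c)=|\nu_w|(A)\le\|\nu_w-\nu_{w^{(n)}}\| .
\]
By \eqref{tv}, $\nu_w(N^c)=0$ for almost all $w$. That is,
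$\int\chi\,G^+J\,1_{N^c}(F)\,du=0$. Letting $\chi$ run through a countable dense
family gives $G^+J1_{N^c}(F)=0$ almost surely.
\end{proof}

\subsection{Lower bounds from covering}\label{s33}

This subsection adapts the idea of solid controllability \cite{AS,Shi} to Sobolev
maps. Fix $k,n$, an integer $r\ge1$ and a linear map $\pi:\R^d\to\R^r$, which is
the identity if $r=d$. A \emph{field} is a continuous map
$\Xi:[0,nT]\times\R^d\times\R^r\to\R^d$. Fields carry the topology of locally
uniform convergence. For closed balls $B\subset\R^d$ and $Q,Q'\subset\R^r$ of
positive radius, let $\cO(B,Q,Q')$ be the interior of the set of fields satisfying
\[
\Xi([0,nT]\times B\times Q)\subset U_k,\qquad
\pi\Xi(nT,x,Q)\supset Q'\quad\text{for all }x\in B .
\]
We record the following observation.
\begin{itemize}
\item[(C)] Suppose that $\Xi(\cdot,x^*,u_0)$ stays in $U_k$ and that
$f=\pi\Xi(nT,x^*,\cdot)$ has an invertible derivative at $u_0$. Then
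$\Xi\in\cO(B,Q,Q')$ for some balls with rational centers and radii and with
$x^*\in\operatorname{int}B$.
\end{itemize}
Indeed, let $g$ be continuous and close to $f$, and let $y$ be close to $f(u_0)$.
Then $u\mapsto u-f'(u_0)^{-1}(g(u)-y)$ maps a fixed small ball around $u_0$ into
itself. By Brouwer's theorem $g$ takes the value $y$ in this ball.

Let $e\in H^r$ have bounded derivative $\dot e$. The process $X^{k,x}(W+u\cdot e)$
solves the $k$th equation with the additional drift $\sigma^{(k)}u\cdot\dot e$. By
Kolmogorov's criterion it has a version $\Xi^W(t,x,u)$ which is a random field.

\begin{lem}\label{cover}
a) If $x^*\in E$ and $\PP(\rho_n^{x^*}\ge r)>0$, then
$\PP(\Xi^W\in\cO(B,Q,Q'))>0$ for some $k,\pi,e$ and some balls with
$x^*\in\operatorname{int}B$.

b) If $\PP(\Xi^W\in\cO(B,Q,Q'))>0$, then there is $c>0$ such that
\begin{equation}\label{minor}
\PP(\pi X^x_{nT}\in A,\ \rho^x_n\ge r)\ge c\,|A|^2
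\quad\text{for all $x\in B\cap E$ and all Borel $A\subset Q'$.}
\end{equation}
\end{lem}

\begin{proof}
Put $J^x=\det\big(\langle D(\pi X^{k,x}_{nT})^i,e_l\rangle\big)_{i,l\le r}$ and
$f_x=\pi\Xi^W(nT,x,\cdot)$. Fix $x$. By (F3) and (F4), almost surely $f_x$ is
differentiable at almost every $u$, with Jacobian $J^x(W+u\cdot e)$.

a) Directions with bounded derivative are dense in $H$. So we can choose $k,\pi,e$
such that $\{J^{x^*}\ne0,\ G_n^{k,x^*}>0\}$ has positive probability. By the
theorems of Cameron-Martin and Fubini, with positive probability $W+u\cdot e$ lies
in this event for a set of $u$ of positive measure. Then (C) applies, and there are
only countably many triples of rational balls.

b) Let $\Gamma=\{\Xi^W\in\cO(B,Q,Q')\}$ and
$\Lambda=\{\pi X^{k,x}_{nT}\in A,\ J^x\ne0,\ G_n^{k,x}>0\}$. On $\Gamma$ we have
$A=f_x(Q\cap f_x^{-1}(A))$. So (F4) gives, almost surely,
\[
|A|\,1_\Gamma\le\int_Q(1_\Lambda|J^x|)(W+u\cdot e)\,du .
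\]
Take expectations. The Cameron-Martin densities for $u\in Q$, and the variables
$J^x$, are uniformly bounded in $L^4$. H\"older's inequality gives
$|A|\,\PP(\Gamma)\le C\,\PP(\Lambda)^{1/2}$, with $C$ independent of $x$ and $A$.
Up to an event of probability zero, $\Lambda$ is contained in the event in
\eqref{minor}.
\end{proof}

\subsection{Control systems: supports and maximal rank}

We need the support theorem of Stroock and Varadhan \cite{SV} for flows. For
smoother coefficients this is classical \cite[Section 5.7]{Kun}. The version below
is proved in the appendix.

\begin{prop}\label{supp}
Let $a:[0,t_0]\times\R^N\to\R^N$ be bounded, Borel, and Lipschitz in space
uniformly in time. Let $\sigma_1,\dots,\sigma_m:\R^N\to\R^N$ be bounded, with
bounded Lipschitz derivatives. Put $c=\frac12\sum_j\sigma_j'\sigma_j$. Let $Z$ be
the flow of $dZ=(a+c)\,dt+\sigma\,dW$, and $Z^h$ the flow of
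$\dot Z=a+\sigma\dot h$. For every compact cube $C$, the support of the law of $Z$
in the space of continuous maps $[0,t_0]\times C\to\R^N$ is the closure of
$\{Z^h:h\in H\}$.
\end{prop}

Grant Assumption \ref{a2}. Let $\Xi^h(t,x,u)$ be the control path from $x$ with
control $h+u\cdot e$, for the $k$th equation. Apply Proposition \ref{supp} with
state variable $(t,x,u)$, truncating $u$ outside a large cube. For bounded $\dot e$
and any open set $\cO$ of fields we get
\begin{equation}\label{transfer}
\PP(\Xi^W\in\cO)>0\iff\Xi^h\in\cO\ \text{ for some }h\in H .
\end{equation}
Take $u=0$ and let $k$ vary. It follows that, for $x\in E$ and open $O\subset U$,
$P^n(x,O)>0$ if and only if $\varphi^{x,h}(nT)\in O$ for some $h$. Since $E$ is
closed in $U$, we have $\emptyset\ne\cA(x)\subset E$. Moreover, a point of $E$ is
accessible if and only if it lies in $\overline{\cA(x)}$ for all $x\in E$.

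The choice of a maximal rank in the next proof comes from geometric control theory.
Grasse and Sussmann \cite{GS} use it for $C^1$ systems. Here a topological argument
takes the place of the constant rank theorem.

\begin{prop}\label{GS}
Grant Assumption \ref{a2}. If there is no regular control from $x\in E$, then
$\cA(z)$ is null for some $z\in\cA(x)$.
\end{prop}

\begin{proof}
1) Let $r\ge0$ be the largest integer for which there are $n,h$ and $e\in H^r$ such
that $f(u)=\varphi^{x,h+u\cdot e}(nT)$ is defined near $0$ and has an injective
derivative at $0$. By hypothesis $r<d$. Put $z=f(0)$, and choose a linear map
$\pi:\R^d\to\R^r$ with $\pi f'(0)=\mathrm{Id}$. On $\R^r$ we use the maximum norm.

Fix $n'\ge1$ and $g\in H$ such that $\varphi^{z,g}$ is defined on $[0,n'T]$. This
path stays in some $U_k$. For $g'\in H$ let $\Phi_{g'}$ be the flow at time $n'T$
of the $k$th control system. By Gronwall's lemma these maps are homeomorphisms of
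$\R^d$. For $g'$ in a bounded set, $(g',y)\mapsto\Phi_{g'}(y)$ is Lipschitz and the
inverses $\Phi_{g'}^{-1}$ are uniformly Lipschitz. For $(g',y)$ near $(g,z)$ we
have $\Phi_{g'}(y)=\varphi^{y,g'}(n'T)$.

Choose $L>0$ and a small cube $Q=[-\delta,\delta]^r$ such that this last identity
holds for $y\in f(Q)$ and $g'$ near $g$, and such that on $Q$
\begin{equation}\label{cone}
|\pi(f(u)-z)-u|\le\tfrac12|u|,\qquad |f(u)-z|\le L|u| .
\end{equation}
We claim that
\begin{equation}\label{claim}
\Phi_{g'}(z)\in\Phi_g(f(Q))\quad\text{for all $g'$ in a neighborhood of $g$.}
\end{equation}
The right side is a Lipschitz image of $Q$, hence null. Since $H$ is separable, for
each $n'$ countably many such neighborhoods cover all admissible $g$. So
\eqref{claim} proves the proposition.

2) For $(s,u)\in[0,1]\times Q$ put
\[
\Psi(s,u)=\Phi_{g'}^{-1}\big(\Phi_{g'+s(g-g')}(f(u))\big)-z .
\]
Then $\Psi(0,u)=f(u)-z$. For $g'$ near $g$ we also have
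$|\pi\Psi(s,u)-\pi\Psi(0,u)|\le\delta/4$.

By periodicity, $(s,u)\mapsto\Phi_{g'+s(g-g')}(f(u))$ is the end point map, from
$x$, of an affine family of controls on $[0,(n+n')T]$. It is Lipschitz. By
maximality of $r$, its derivative has rank at most $r$ wherever it exists. A vector
in the kernel of the derivative stays in the kernel after composition with a
Lipschitz map. Hence the Lipschitz map
\[
\Theta=(\pi\Psi,|\Psi|):[0,1]\times Q\to\R^{r+1}
\]
has zero Jacobian almost everywhere. By the area formula its range is null.

3) Suppose that \eqref{claim} fails for such a $g'$. Then
$\ve=\min_Q|\Psi(1,\cdot)|>0$. Take any $(y,t)\in\R^{r+1}$ with $|y|<\delta/4$ and
$2L|y|<t<\ve$, and define
\[
p_0=|\Psi|-t+2L(2s-1)|\pi\Psi-y|,\qquad p_i=(\pi\Psi)_i-y_i\quad(1\le i\le r).
\]
By \eqref{cone}, $\pm p_i>0$ on the face $u_i=\pm\delta$. On the face $s=0$,
\eqref{cone} gives $|\Psi|\le2L|\pi\Psi|$, so $p_0\le2L|y|-t<0$. On the face $s=1$
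we have $p_0\ge\ve-t>0$. By the Poincar\'e-Miranda theorem, $p_0,\dots,p_r$ have a
common zero. At this zero $\Theta=(y,t)$. So the range of $\Theta$ contains a
nonempty open set, which contradicts step 2.
\end{proof}

\section{Proofs for Section \ref{s22}}\label{s4}

We use L\'evy's zero-one law in the following form. An event whose conditional
probability given $\cF_{jT}$ is almost surely at least $c>0$ for infinitely many
$j$ has probability one.

\begin{proof}[Proof of Theorem \ref{th1}]
1) Suppose that (R) holds and that $x^*$ is accessible. Let $O$ be an open
neighborhood of $x^*$. By Lemma \ref{basic} d), for every compact $C\subset E$,
\begin{equation}\label{res}
\inf_{x\in C}\ \sum_{j\ge1}2^{-j}P^j(x,O)>0 .
\end{equation}
With $C=K$, this bounds the probability of visiting $O$ from below, uniformly over
all starting points in $E$. By L\'evy's law, $O$ is almost surely visited
infinitely often.

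2) (iii)$\Rightarrow$(iv), with the same point $x^*$. Write
$\rho_n=\rho_n^{x^*}$. Let $r$ be the largest integer such that
$\PP(\rho_n\ge r)>0$ for some $n$, and suppose that $r<d$.

We first show that almost surely $\rho_j=r$ for all large $j$. This is clear if
$r=0$. If $r\ge1$, Lemma \ref{cover} with $A=Q'$ gives a neighborhood $B$ of $x^*$
and $c>0$ such that $\PP(\rho_n^y\ge r)\ge c$ for $y\in B\cap E$. By step 1, Lemma
\ref{basic} b) and L\'evy's law, almost surely $\rho_j\ge r$ for some $j$. Lemma
\ref{basic} a) gives the assertion.

Apply Proposition \ref{top} to $F=X^{k,x^*}_{jT}$ and $G=G_j^{k,x^*}$, for all $k$
and $j$. This yields one null set $N$ such that $X^{x^*}_{jT}\in N$ almost surely
on $\{\rho_j=r\}$, for every $j$. Hence $P^j(x^*,N)\to1$.

On the other hand, some $P^{n_0}(x^*,\cdot)$ has an absolutely continuous part of
mass $\alpha>0$. By Lemma \ref{basic} c), $P^j(x^*,N)\le1-\alpha$ for all
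$j\ge n_0$. This contradiction shows that $r=d$.

3) (iv)$\Rightarrow$(i). Lemma \ref{cover} with $r=d$ gives a neighborhood $B$ of
$x^*$ and a ball $Q'$ such that
\begin{equation}\label{doeb}
P^n(x,A)\ge c|A|^2\qquad\text{for $x\in B\cap E$ and Borel $A\subset Q'$.}
\end{equation}
In particular $|Q'\setminus E|=0$. By step 1 and L\'evy's law, every $A\subset Q'$
with $|A|>0$ is almost surely visited infinitely often. This is (i).

An irreducible chain admits a countable cover by small sets \cite[Proposition
5.2.4]{MT}. So there is a small set $A\subset Q'\cap E$ with $|A|>0$. By
\eqref{res}, \eqref{doeb} and \cite[Proposition 5.5.4]{MT}, every compact
$C\subset E$ is petite.

4) (i)$\Rightarrow$(iii). Any compact $K\subset E$ with $\mu(K)>0$ satisfies (R).
Any point of $E$ all of whose neighborhoods are charged by $\mu$ is accessible.
Such sets and points exist.

Let $N$ be null. By Lemma \ref{basic} c) and $|E|>0$, there is a starting point
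from which $N$ is almost surely never visited at times $n\ge1$. So $\mu(N)=0$, and
$\mu$ is absolutely continuous.

Now let $x\in E$ be arbitrary. If all $P^n(x,\cdot)$, $n\ge1$, were singular, one
null set $N$ would carry them all. Then $E\setminus N$ would never be visited,
although $\mu(E\setminus N)>0$. So every accessible point serves in (iii), and by
step 2 also in (iv).

5) Assume (i). If $\mu$ is finite, the ergodic theorem gives (P). If $\mu$ is
infinite, it is still finite on compact sets, since they are petite
\cite[Proposition 10.1.2]{MT}. The ratio ergodic theorem \cite[Theorem 17.3.2]{MT}
then gives $\frac1n\sum_{j\le n}1_C(X^x_{jT})\to0$ almost surely, for all $x$ and
all compact $C\subset E$. So (P) fails.

6) (i)$\Leftrightarrow$(ii). Assume (i), and put
$\overline\mu(ds,dy)=T^{-1}ds\,\mu P_{0,s}(dy)$ on $[0,T)\times E$. If
$\overline\mu(A)>0$, then $g(x)=\EE\int_0^T1_A(t,X^x_t)\,dt$ has $\mu(g)>0$. So
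$\sum_jg(X_{jT})=\infty$ almost surely. By the conditional Borel-Cantelli lemma for
bounded variables, $\overline X$ spends infinite time in $A$.

Conversely, let $\overline\phi$ be a probability with the property required in
(ii), and put $\phi=\int\overline\phi(ds,dy)P_{s,T}(y,\cdot)$. If $\phi(A)>0$, then
for some $\delta>0$ the process $\overline X$ spends infinite time in
$\{(s,y):P_{s,T}(y,A)\ge\delta\}$. By L\'evy's law in continuous time, the skeleton
chain visits $A$ infinitely often.

The same two formulas turn invariant probabilities into invariant probabilities. So
the chain and $\overline X$ are positive together.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
By \eqref{res} and invariance, $\mu$ charges every neighborhood $O$ of $x^*$.
Convergence in total variation gives $P^n(x^*,O)\to\mu(O)>0$, and hence
\eqref{gcd}.

Conversely, assume \eqref{gcd}. Let $D_i$, $i\in\mathbb Z/p\mathbb Z$, be the
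cyclic classes of the chain. Their union has full $\mu$-measure. If the set $B$ of
\eqref{doeb} meets $D_i$, then $|Q'\setminus D_{i+n}|=0$. So $B$ meets only one
class $D_i$. Suppose that $P^j(x^*,\operatorname{int}B)>0$. By Lemma \ref{basic}
d), the same holds near $x^*$, and so at some point of $B\cap D_i$. Then $B$ meets
$D_{i+j}$, so $p$ divides $j$. By \eqref{gcd}, $p=1$.

For the skeleton chain, a) and b) now follow from \cite[Theorems 13.3.3 and
15.0.1]{MT}, because compact sets are petite. Finally,
$\|P_{0,t}(x,\cdot)-\mu P_{0,t}\|$ is nonincreasing in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
(iv)$\Rightarrow$(v). By Lemma \ref{cover} a) with $r=d$ and by \eqref{transfer},
some $\Xi^h$ lies in a set $\cO(B,Q,Q')$ with $x^*\in\operatorname{int}B$. Thus
$Q'\subset\cA(y)$ for all $y\in B\cap E$. Every $x\in E$ can be steered into
$B\cap E$, because $x^*$ is accessible. Hence $Q'\subset\cA(x)$.

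(v)$\Rightarrow$(vi). Take $x^*\in\bigcap_x\cA(x)\subset E$. Every
$z\in\cA(x^*)$ lies in $E$, so $\cA(z)$ contains a ball. By Proposition \ref{GS}
there is a regular control from $x^*$.

(vi)$\Rightarrow$(iv). The point $x^*$ is accessible. Let $h,n,e$ be as in the
definition of a regular control. By (C), for large $k$ the field $\Xi^h$ lies in
some $\cO(B,Q,Q')$ with $x^*\in B$. This set is open and $\Xi^h$ depends
continuously on $e\in H^d$. So we may take $\dot e$ bounded. Now \eqref{transfer}
and Lemma \ref{cover} b) give $\PP(\rho_n^{x^*}=d)>0$.
\end{proof}

\section{Proof for Section \ref{s23}}\label{s5}

\begin{proof}[Proof of Theorem \ref{th3}]
1) \emph{Assumptions and Lyapunov function.} In the CIR case, $\xi$ dominates the
solution with $S\equiv\frac12$ and the same starting point, which never reaches
$0$. The gating variables stay in $[0,1]$. We can write $F=g(y)v+g_0(y)$ with
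$g,g_0$ bounded and $g\ge0.3$ on $[0,1]^3$. So there is no explosion, and
Assumptions \ref{a1} and \ref{a2} hold.

The generator $\mathcal L_t$ satisfies
\[
\mathcal L_tv^2\le-0.3v^2+C_1(1+\xi^2),\qquad \mathcal L_t\xi^2\le-\xi^2+C_1 .
\]
Thus $V_0=1+v^2+2C_1\xi^2$ obeys $\mathcal L_tV_0\le-0.3V_0+C$, and
$PV_0\le e^{-0.3T}V_0+C'$.

In the CIR case, $\xi_T$ also dominates the value at time $T$ of the solution with
$S\equiv\frac12$ started at $0$. That value is exponentially distributed. So
$\EE\xi_T^{-1/2}$ is bounded uniformly in the starting point, and we add
$\xi^{-1/2}$ to $V_0$. In both cases we obtain a function as in Corollary \ref{c1}
b), comparable to $V$. In particular (L) holds.

2) \emph{Choice of $x^*$.} Since $q>0$, a control can prescribe any Lipschitz path
$v(\cdot)$, provided that the solution of $\dot\xi=\dot v+F(v,y)$ stays in $I$.
Note that $F\ge0.3(v-10.6)>0$ for $v\ge120$, and $F\le0.3(v-10.6)<0$ for
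$v\le-12$. So $F_\infty(v)=F(v,y^\infty(v))$ is not constant.

By analyticity there is $v^*<-12$ at which the three numbers $\lambda_j$ are
distinct and the derivatives $(y_j^\infty)'$ and $F_\infty'$ are all nonzero. Take
$\xi^*>T|F_\infty(v^*)|$ and $x^*=(v^*,y^\infty(v^*),\xi^*)$.

3) \emph{Approaching $x^*$.} Start from $(v_0,y_0,\xi_0)\in E$ and put
$v_1=\max(v_0,120)$. Take $M>\sup|F|$, the supremum being over
$[\min(v_0,v^*),v_1]\times[0,1]^3$. Let the voltage rise to $v_1$ at speed $M$,
stay there for a time $\tau$, fall to $v^*$ at speed $M$, and stay there until time
$nT$. Then $\xi$ increases during the first two phases and decreases during the
last two. In the two phases of constant voltage, $|\dot\xi|$ lies between positive
constants.

The value $\xi(nT)$ is continuous in $\tau$. For large $n$, it is below $\xi^*$
when $\tau=0$ and above $\xi^*$ when the last phase is empty. Choose $\tau$ with
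$\xi(nT)=\xi^*$. Then $\xi\ge\min(\xi_0,\xi^*)$ throughout, so the path is a
control path. As $n\to\infty$ the length of the last phase tends to infinity, and
hence $y(nT)\to y^\infty(v^*)$. Thus every neighborhood of $x^*$ can be reached at
all large times $nT$. So $x^*$ is accessible and \eqref{gcd} holds.

4) \emph{Reaching a ball.} Regard $\dot v$ as the input and put $z=\xi-v$, so that
$\dot z=F(v,y)$. The path from $x^*$ with zero input keeps $(v,y)$ fixed, and
$\xi>0$ on $[0,T]$. Linearize along this path, and set
\[
\zeta=\delta z+\sum_j\lambda_j^{-1}(\partial_{y_j}F)\,\delta y_j ,
\]
with all coefficients evaluated at $(v^*,y^\infty(v^*))$. We obtain
\[
\frac d{dt}\delta y_j=-\lambda_j\,\delta y_j+\lambda_j(y_j^\infty)'\,\delta v,
\qquad \frac d{dt}\zeta=F_\infty'\,\delta v .
\]
This diagonal system has distinct eigenvalues and nonzero input coefficients. By
Kalman's criterion it is controllable, and it remains so when $\delta v$ is added
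as a state with input $\delta\dot v$.

By the implicit function theorem, every point of some fixed ball can be reached at
time $T$ from every point of $E$ near $x^*$. Together with step 3 this gives (v).
Theorems \ref{th1} and \ref{th2} and Corollary \ref{c1} complete the proof.
\end{proof}

\section{Appendix: Proof of Proposition \ref{supp}}

We follow the scheme of Mackevi\v cius \cite{Mac} and of Millet and Sanz-Sol\'e
\cite{MS}, in which one approximation of the noise gives both inclusions. Repeated
indices are summed, and constants do not depend on $\ve\in(0,1]$.

1) \emph{Reduction.} Let $dY=-\ve^{-2}Y\,dt+dW$ with $Y_0=0$, and put $\eta=Y/\ve$.
For $\kappa\in\{0,1\}$ and $\iota=2\kappa-1$, let $Z^\ve$ be the flow of
\[
dZ^\ve=(a+\kappa c)\,dt+\kappa\sigma_j\,dW^j-\iota\ve^{-2}\sigma_jY^j\,dt ,
\]
with coefficients evaluated at $Z^\ve$. If $\kappa=0$, this is the control flow with
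$\dot h=\ve^{-2}Y$. If $\kappa=1$, it is the flow $Z$ driven by $Y$ instead of $W$,
and the law of $Y$ on $[0,t_0]$ is equivalent to Wiener measure.

We shall show that, in probability and uniformly on $[0,t_0]\times C$, the flow
$Z^\ve$ converges as $\ve\to0$ to the flow $\overline Z$ of
\[
d\overline Z=(a+(1-\kappa)c)\,dt+(1-\kappa)\sigma_j\,dW^j .
\]
For $\kappa=0$, this puts the support inside the closure of the control flows. For
$\kappa=1$, it puts the control flow with $h=0$ in the support. Replacing $a$ by
$a+\sigma\dot h$ and using the Cameron-Martin theorem, we get the same for all $h$
with bounded $\dot h$. By density it holds for all $h\in H$.

2) \emph{The noise.} All moments of $\eta_t$ are bounded uniformly in $t$ and
$\ve$. From
\[
Y_t=e^{-t/\ve^2}W_t+\int_0^t\ve^{-2}e^{-(t-s)/\ve^2}(W_t-W_s)\,ds
\]
we see that $\sup_{t\le t_0}|Y_t|\to0$. By It\^o's formula,
\[
\Lambda^{ij}_t:=\int_0^t(\eta^i\eta^j-\tfrac12\delta_{ij})\,ds
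=\tfrac12\Big(\int_0^t(Y^i\,dW^j+Y^j\,dW^i)-Y^i_tY^j_t\Big).
\]
So $\Lambda^{ij}\to0$ uniformly in probability, and its expected total variation is
bounded.

3) \emph{A corrector.} Let $s_j$ be the convolution of $\sigma_j$ with an even
mollifier at scale $\ve$. Then
\[
|s_j-\sigma_j|\le C\ve^2,\qquad |s_j'-\sigma_j'|\le C\ve,\qquad
|s_j''|\le C,\qquad |s_j'''|\le C/\ve .
\]
Put $\widehat Z=Z^\ve-\iota s_j(Z^\ve)Y^j$. It\^o's formula gives
$d\widehat Z=\beta\,dt+\Sigma_i\,dW^i$, where
\begin{align*}
\beta&=a+\kappa c-\kappa s_j'\sigma_j+\eta^i\eta^js_j'\sigma_i
-\iota\eta^j\Big[\frac{\sigma_j-s_j}{\ve}+\ve s_j'(a+\kappa c)
+\frac{\ve\kappa}2s_j''(\sigma_i,\sigma_i)\Big],\\
\Sigma_i&=\kappa\sigma_i-\iota s_i-\kappa\ve\eta^js_j'\sigma_i .
\end{align*}
As functions of $Z^\ve$, the drift $\beta$ and its Lipschitz constant are bounded
by $C(1+|\eta|^2)$. Likewise $\Sigma_i$ and its Lipschitz constant are bounded by
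$C(1+|\eta|)$. Moreover,
\begin{equation}\label{expand}
\begin{aligned}
\beta&=a+(1-\kappa)c+(\eta^i\eta^j-\tfrac12\delta_{ij})\sigma_j'\sigma_i
+O\big(\ve(1+|\eta|^2)\big),\\
\Sigma_i&=(1-\kappa)\sigma_i+O\big(\ve(1+|\eta|)\big).
\end{aligned}
\end{equation}

4) \emph{Tightness.} Choose $\delta>0$ such that $s_j(\cdot)Y^j$ has Lipschitz
constant at most $\frac12$ whenever $|Y|\le\delta$. Let $\tau$ be the first time at
which $|Y_t|\ge\delta$ or $\int_0^t|\eta|^2\ge mt_0$. By step 2,
$\PP(\tau\le t_0)\to0$. Up to time $\tau$, for any two starting points $y,y'$,
\[
|Z^\ve(y)-Z^\ve(y')|\le2|\widehat Z(y)-\widehat Z(y')| .
\]
So for $p\ge2$ and a suitable $C_p$, It\^o's formula shows that
\[
\exp\Big(-C_p\int_0^t(1+|\eta|^2)\,ds\Big)\,|\widehat Z_t(y)-\widehat Z_t(y')|^p,
\]
stopped at $\tau$, is a supermartingale. Combining this with the bounds on $\beta$
and $\Sigma$, we get
\[
\EE|\widehat Z_{t\wedge\tau}(y)-\widehat Z_{t'\wedge\tau}(y')|^p
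\le C'_p\big(|y-y'|^p+|t-t'|^{p/2}\big).
\]
By Kolmogorov's criterion the stopped fields are tight. Since
$\widehat Z-Z^\ve\to0$ uniformly and $\PP(\tau\le t_0)\to0$, the flows $Z^\ve$ are
tight as $\ve\to0$.

5) \emph{Convergence.} By tightness it suffices to consider one starting point $y$.
By \eqref{expand},
\[
Z^\ve_t=y+\int_0^t(a+(1-\kappa)c)(Z^\ve)\,ds
+(1-\kappa)\int_0^t\sigma_j(Z^\ve)\,dW^j+R_t .
\]
Here $R_t$ is $\int_0^t(\sigma_j'\sigma_i)(Z^\ve)\,d\Lambda^{ij}$ plus terms which
tend to $0$ uniformly in probability. The integrands are bounded and tight in
$C([0,t_0])$. Approximating them by step functions on a fixed fine grid and using
step 2, we find that $\sup_{t\le t_0}|R_t|\to0$ in probability.

Stop at the first time at which $|R|$ reaches a level $\delta'>0$. Up to this time,
the inequalities of Doob and Gronwall give
$\EE\sup|Z^\ve-\overline Z|^2\le C\delta'^2$. Since $\delta'$ is arbitrary,
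$Z^\ve\to\overline Z$ in probability. \qed

\end{document}
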